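\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\TT}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[Well-posedness of the non-isothermal NPNS system]{A Short Proof of Well-posedness for the Non-isothermal Nernst-Planck-Navier-Stokes System}
\author{Claude}
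\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abdo and Lin recently studied the non-isothermal Nernst--Planck--Navier--Stokes system on the two-dimensional torus, with any number of ionic species and arbitrary valences and diffusivities. They proved local well-posedness for positive concentrations, and global well-posedness with time-independent bounds when the initial temperature is uniformly close to its mean. We give a short, self-contained proof of both results. Local solutions come from one contraction applied to the unregularized equations. The global bound comes from the Boltzmann entropy weighted by the inverse diffusivities, whose balance does not contain the fluid velocity. Together with the kinetic energy and the $L^4$ norm of the temperature gradient, it reduces the problem to a single scalar inequality. The resulting smallness threshold depends on weaker norms of the data than the original one.
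\end{abstract}

\maketitle

\section{Introduction}

Ions dissolved in a fluid diffuse, drift in the electric field that they create, and push the fluid that carries them \cite{Rub}. Most of the mathematical theory of this process treats the temperature as a constant. In a device that heats unevenly, such as a battery, the temperature changes the mobility of the ions and its gradient drives an additional flux. A model with both effects was introduced and analyzed by Abdo and Lin \cite{AL}. The purpose of this paper is to simplify the proof of their theorems.

\smallskip
\noindent
{\bf Non-isothermal Nernst--Planck--Navier--Stokes system.}
Consider $N$ species with concentrations $c_i$, valences $z_i$ and diffusivities $D_i>0$. At temperature $T$ and electric potential $\phi$, the $i$-th species has chemical potential $\mu_i=k_BT\log c_i+z_ie\phi$, and its flux relative to the fluid is $-D_i(k_BT)^{-1}c_i\na\mu_i$. Coupling to an incompressible fluid with velocity $u$ and pressure $p$ gives the non-isothermal Nernst--Planck--Navier--Stokes (NPNS) system
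\begin{subequations}\label{sys}
\begin{align}
&\pa_tc_i+u\cdot\na c_i=D_i\na\cdot\Big(\na c_i+\frac{z_ie}{k_BT}c_i\na\phi+c_i\log c_i\,\na\log T\Big),\qquad i=1,\dots,N,\label{eq:c}\\
&-\varepsilon\Delta\phi=\rho=e\sum_{i=1}^Nz_ic_i,\label{eq:phi}\\
&\pa_tu+u\cdot\na u+\na p-\nu\Delta u=-\rho\na\phi+g\alpha_T(T-T_r)\vec k,\qquad\na\cdot u=0,\label{eq:u}\\
&\pa_tT+u\cdot\na T-\kappa\Delta T=0.\label{eq:T}
\end{align}
\end{subequations}
The numbers $e,k_B,\varepsilon,\nu,\kappa,g,\alpha_T$ are positive physical constants. Together with $N$, $z_i$ and $D_i$, we call them the parameters. The vector $\vec k$ is the vertical direction and $T_r$ is a reference temperature.

\smallskip
\noindent
{\bf Literature review.}
For constant $T$, weak solutions were constructed in \cite{Sch,FS}. Global regularity in two dimensions was proved in \cite{BFS,CI} under several boundary conditions, and three-dimensional results appear in \cite{CIL}. Inviscid and porous-medium versions with general diffusivities were treated in \cite{ALW}. Entropy methods for the long-time behavior go back at least to \cite{BHN}; see \cite{ALee,A} for recent results.

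For variable $T$, Abdo, Hu and Lin \cite{AHL} constructed global weak solutions of a three-dimensional model with equal diffusivities and without the logarithmic flux. The full system \eqref{sys} was treated in \cite{AL}, which contains the only earlier proof of the results below that we know. There, local solutions are obtained as limits of a cutoff and mollification scheme, which is itself solved by iteration. The uniform bounds require an estimate for $\|\log c_i\|_{L^2}$, and uniqueness is a separate argument. Global bounds come from a temperature-dependent free energy, through a continuity argument that also runs through the norms $\|c_i\|_{L^2}$, $\|u\|_{H^1}$ and $\|T\|_{H^{3/2}}$.

\smallskip
\noindent
{\bf Main results.}
We work on $\TT^2=\mathbb R^2/\mathbb Z^2$. We write $\overline f=\int f$ for the integral over $\TT^2$, and $V$ for the space of divergence-free fields in $H^1$. The data satisfy
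\begin{equation}\label{data}
\begin{gathered}
c_{i0}\in H^1,\qquad u_0\in V,\qquad T_0\in H^{\frac52},\\
c_{i0}\ge a_0>0,\qquad T_0\ge T^*>0,\qquad\overline{u_0}=0,\qquad\sum_{i=1}^Nz_i\overline{c_{i0}}=0,
\end{gathered}
\end{equation}
and $T_r=\overline{T_0}$. By a \emph{solution} on $[0,\cT]$ we mean a triple $(c,u,T)$, with $c_i\ge0$ and $T>0$, that takes these data, satisfies \eqref{sys} in distributions (with $0\log0=0$), and has the regularity
\begin{equation}\label{reg}
c_i,\,u\in L^\infty(0,\cT;H^1)\cap L^2(0,\cT;H^2),\qquad T\in L^\infty(0,\cT;H^{\frac52})\cap L^2(0,\cT;H^{\frac72}).
\end{equation}
The following two statements are Theorems 1.1 and 1.2 of \cite{AL}, the second with a new form of the smallness condition.

\begin{Thm}\label{thm:local}
Assume \eqref{data}. Then \eqref{sys} has a solution on some interval $[0,\cT_0]$, where $\cT_0>0$ depends only on the parameters, $a_0$, $T^*$, and an upper bound for the norms of the data in \eqref{data}. On any interval $[0,\cT]$ there is at most one solution. It is continuous in time with values in $(H^1)^N\times V\times H^{\frac52}$, and it satisfies $\overline u=0$, $T\ge T^*$, and $c_i\ge a$ for some $a>0$.
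\end{Thm}

For the global result, set
\[
\delta=\|T_0-T_r\|_{L^\infty},\qquad\cE(t)=\sum_{i=1}^N\frac1{D_i}\int(c_i\log c_i-c_i+1)\ge0,\qquad\cE_0=\cE(0).
\]

\begin{Thm}\label{thm:global}
Assume \eqref{data}, and let $M\ge\max_i\overline{c_{i0}}$. There is a constant $C_*$, depending only on the parameters, $M$ and $T^*$, such that if
\begin{equation}\label{small}
\delta\,\|\na T_0\|_{L^4}^2\exp\Big(C_*\big(1+\cE_0+\|u_0\|_{L^2}^2+\delta^2\big)\Big)\le1,
\end{equation}
then the solution of Theorem~\ref{thm:local} exists for all time, and
\begin{equation}\label{bound}
\sum_{i=1}^N\|c_i(t)\|_{H^1}+\|u(t)\|_{H^1}+\|T(t)-T_r\|_{H^{\frac52}}\le\Gamma_0\qquad\text{for all }t\ge0.
\end{equation}
The constant $\Gamma_0$ depends only on the parameters, $T^*$, and the norms of the data in \eqref{data}.
\end{Thm}

Condition \eqref{small} holds once $\delta$ is small enough, however large the concentrations and the velocity are. The threshold for $\delta$ in \cite[Section 6]{AL} depends on $T^*$, the masses, the initial free energy, and the norms $\|c_{i0}\|_{L^2}$, $\|u_0\|_{H^1}$, $\|T_0\|_{H^{3/2}}$. The free energy controls $\cE_0+\|u_0\|_{L^2}^2$, and $H^{3/2}\subset W^{1,4}$. Thus our threshold is determined by weaker norms, and it does not involve $\|c_{i0}\|_{L^2}$ or $\|\na u_0\|_{L^2}$. Both thresholds come from Gr\"onwall's inequality and are exponentially small in the size of the data. Neither proof covers large temperature oscillations.

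\smallskip
\noindent
{\bf Mathematical challenges and strategies.}
The first difficulty is that $c\log c$ and $1/T$ are singular at zero. We never let the unknowns approach zero. The heat flow preserves lower bounds, and the Duhamel term is $O(t^{1/4})$ in $L^\infty$. A contraction argument of Fujita--Kato type \cite{FK} can therefore be run inside a set where $c_i$ and $T$ are bounded below. This gives existence and uniqueness with no approximation or compactness.

The second difficulty is that a variable temperature disturbs the cancellations behind the usual free energy identity. We use $\cE$ instead of the free energy. With the weights $1/D_i$, the drift terms add up to an expression in $\rho$ for any choice of diffusivities, and the velocity drops out. The dissipation is the Fisher information $\cI=\sum_i\int|\na c_i|^2/c_i$. In two dimensions $\cI$ controls the electric force, so that force need not be cancelled. With $W(t)=\int_0^t\|\na T\|_{L^6}^6\,ds$, three short estimates give
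\begin{align*}
\int_0^t\cI\,ds&\lesssim\cE_0+\delta^2+W(t),\\
\int_0^t\|\na u\|_{L^2}^2\,ds&\lesssim\|u_0\|_{L^2}^2+\delta^2+\int_0^t\cI\,ds,\\
W(t)&\lesssim\delta^2\|\na T_0\|_{L^4}^4\exp\Big(C\int_0^t\|\na u\|_{L^2}^2\,ds\Big).
\end{align*}
Under \eqref{small} these force $W\le1$. The norms in \eqref{bound} are then estimated one after another, with no further smallness or continuity argument.

Several ingredients are borrowed. From \cite{AL} we take the differential equation for the lower barrier in Section~\ref{sec:pos}, the idea of gaining smallness by interpolating against $\|T-T_r\|_{L^\infty}$, and the order of the higher estimates in Steps 5--7 of Section~\ref{sec:global}, including the use of $\cI$ where $c_i$ is small. Weights $1/D_i$ have been used in $L^2$ estimates in \cite{CIL,DLMP}. For constant $T$, the balance of $\cE$ is elementary and we claim no novelty for it. Control of $c_i-\overline{c_i}$ by $\cI$ through $W^{1,1}$ is standard and is used in \cite{AHL}. Inequality \eqref{L6} is familiar from chemotaxis; see \cite{LW}. No result of these papers is assumed.

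\smallskip
\noindent
{\bf Organization of the paper.}
Section~\ref{sec:prod} contains product estimates, and Section~\ref{sec:pos} bounds the concentrations from below. Theorems~\ref{thm:local} and~\ref{thm:global} are proved in Sections~\ref{sec:local} and~\ref{sec:global}. Appendix~\ref{app} recalls two estimates for the heat equation.

Constants $C$ may depend on the parameters. Any further dependence is shown by a subscript or stated in the text.

\section{Product estimates}\label{sec:prod}

We use the following standard inequalities on $\TT^2$:
\begin{align}
\|fh\|_{H^s}&\le C\|f\|_{H^{\frac32}}\|h\|_{H^s},&&s=1,\tfrac32,\label{prod}\\
\|f-\overline f\|_{L^2}&\le C\|\na f\|_{L^1},\label{sob}\\
\|f\|_{L^r}^r&\le C\|f\|_{L^2}^2\|\na f\|_{L^2}^{r-2},&&r=4,5,\quad\overline f=0,\label{GN}\\
\|\na\Delta^{-1}f\|_{L^4}&\le C\|f\|_{L^{\frac43}},&&\overline f=0.\label{ell}
\end{align}
For $s=\frac32$, \eqref{prod} is the algebra property. For $s=1$, it follows from the Leibniz rule and the embeddings $H^{3/2}\subset L^\infty\cap W^{1,4}$ and $H^1\subset L^4$. The others are the Sobolev--Poincar\'e inequality, the Gagliardo--Nirenberg inequality, and elliptic regularity combined with $W^{1,4/3}\subset L^4$.

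\begin{lem}\label{lem:comp}
Let $0<a\le1$, and let $f,h\ge a$. Then
\begin{align}
\|1/f\|_{H^2}&\le C_a(1+\|f\|_{H^2})^2,\label{inv}\\
\|f\log f-h\log h\|_{H^1}&\le C_a\big(1+\|f\|_{H^1}+\|h\|_{H^1}\big)\|f-h\|_{H^{\frac32}}.\label{log}
\end{align}
\end{lem}

\begin{proof}
The first bound follows from $\na^2(1/f)=2f^{-3}\na f\otimes\na f-f^{-2}\na^2f$ and $H^2\subset W^{1,4}$. For the second, write
\[
f\log f-h\log h=(f-h)\,\ell,\qquad\ell=\int_0^1\big(1+\log(\sigma f+(1-\sigma)h)\big)\,d\sigma.
\]
The logarithm is Lipschitz on $[a,\infty)$, so $\|\ell\|_{H^1}\le C_a(1+\|f\|_{H^1}+\|h\|_{H^1})$. Now apply \eqref{prod}.
\end{proof}

\section{Positive lower bounds for drift-diffusion equations}\label{sec:pos}

We begin with some elementary properties of solutions. Testing \eqref{eq:T} with $(T^*-T)_+$, with $(\pm(T-T_r)-\delta)_+$, and with $T-T_r$ gives
\begin{equation}\label{Tbasic}
T\ge T^*,\qquad\|T-T_r\|_{L^\infty}\le\delta,\qquad2\kappa\int_0^t\|\na T\|_{L^2}^2\,ds\le\delta^2.
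\end{equation}
The averages of $c_i$ and $T$ are conserved. So is the average of $u$, because \eqref{eq:phi} gives
\begin{equation}\label{maxwell}
-\rho\na\phi=\varepsilon\na\cdot(\na\phi\otimes\na\phi)-\frac\varepsilon2\na|\na\phi|^2.
\end{equation}

The next proposition uses the type of barrier found in \cite[Section 3]{AL}. We prove it by Stampacchia's truncation method, so that it applies directly in the class \eqref{reg}.

\begin{prop}\label{prop:pos}
Let $d>0$. Let $v,\cF,\cG\in L^\infty(0,\cT;L^4)$ be vector fields with $\na\cdot v=0$ and
\[
K:=\|\na\cdot\cF\|_{L^\infty}+\|\na\cdot\cG\|_{L^\infty}\in L^2(0,\cT).
\]
Suppose that $q\in L^\infty(0,\cT;H^1)$ is nonnegative and solves
\[
\pa_tq+v\cdot\na q-d\Delta q=\na\cdot(q\,\cF+q\log q\;\cG).
\]
If $q(0)\ge m_0$ with $0<m_0\le\frac13$, then $q(t)\ge m(t):=m_0^{\exp(\int_0^tK\,ds)}$ for $t\in[0,\cT]$.
\end{prop}

\begin{proof}
We have $0<m\le\frac13$ and $m'=-Km|\log m|$. All the fluxes lie in $L^\infty(0,\cT;L^2)$, so $\pa_tq\in L^2(0,\cT;H^{-1})$ and we may test with $w=(m-q)_+$. Note that $0\le w\le m$, and that $q=m-w$ where $w>0$. Hence $q\na w=\na P$ and $q\log q\,\na w=\na Q$, where
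\[
P=\int_{m-w}^m s\,ds,\qquad Q=\int_{m-w}^m s\log s\,ds.
\]
On $(0,\frac13]$ the function $s|\log s|$ is increasing and is at least $s$. Thus $|P|,|Q|\le w\,m|\log m|$. The transport term vanishes, and an integration by parts gives
\[
\frac12\frac d{dt}\|w\|_{L^2}^2+d\|\na w\|_{L^2}^2=m'\int w-\int(P\,\na\cdot\cF+Q\,\na\cdot\cG)\le\big(m'+Km|\log m|\big)\int w=0.
\]
Since $w(0)=0$, we conclude that $w=0$.
\end{proof}

\begin{cor}\label{cor:pos}
Every solution on $[0,\cT]$ with data \eqref{data} satisfies $c_i\ge a>0$. The constant $a$ depends only on the parameters, $a_0$, $T^*$, and upper bounds for $\cT$ and the norms in \eqref{reg}.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:pos} with $m_0=\min\{a_0,\frac13\}$, $\cF=\frac{D_iz_ie}{k_BT}\na\phi$ and $\cG=D_i\na\log T$. Then
\[
K\le C_{T^*}\big(\|\rho\|_{L^\infty}+\|\Delta T\|_{L^\infty}+\|\na\phi\|_{L^\infty}\|\na T\|_{L^\infty}+\|\na T\|_{L^\infty}^2\big).
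\]
Since $H^{3/2}\subset L^\infty$, the norms in \eqref{reg} bound the first two terms in $L^2(0,\cT)$ and the last two in $L^\infty(0,\cT)$.
\end{proof}

\section{Local well-posedness}\label{sec:local}

Let $\mathbb P$ be the Leray projection. For $0<\tau\le1$, define
\[
Y^s=(H^s)^N\times\mathbb PH^s\times H^{s+\frac32},\qquad X_\tau=L^\infty(0,\tau;Y^1)\cap L^2(0,\tau;Y^2).
\]
By interpolation, $X_\tau\subset L^4(0,\tau;Y^{3/2})$ with a constant independent of $\tau$. For $U=(c,u,T)$, let $\phi$ be the mean-free solution of $-\varepsilon\Delta\phi=\rho-\overline\rho$, and put
\begin{equation}\label{flux}
F_i=-c_iu+\frac{D_i}T\Big(\frac{z_ie}{k_B}c_i\na\phi+c_i\log c_i\,\na T\Big).
\end{equation}
Let $\mathcal LU=((D_i\Delta c_i)_i,\,\nu\Delta u,\,\kappa\Delta T)$ and
\[
\cN(U)=\Big((\na\cdot F_i)_i,\ \ \mathbb P\big[\na\cdot(\varepsilon\na\phi\otimes\na\phi-u\otimes u)+g\alpha_T(T-\overline T)\vec k\,\big],\ \ -u\cdot\na T\Big).
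\]
Every component of $\cN(U)$ has zero mean. Hence the equation
\begin{equation}\label{abstract}
\pa_tU-\mathcal LU=\cN(U),\qquad U(0)=U_0:=(c_0,u_0,T_0),
\end{equation}
preserves $\overline\rho=0$ and $\overline T=T_r$. By \eqref{maxwell}, it is equivalent to \eqref{sys}. We solve it in the closed set
\[
B_\tau(R,a)=\{U\in X_\tau:\ \|U\|_{X_\tau}\le R,\ \ c_i\ge a\text{ for all }i,\ \ T\ge a\},\qquad 0<a\le1.
\]

\begin{lem}\label{lem:lip}
There is $L=L(R,a)$, independent of $\tau\le1$, such that for $U,U'\in B_\tau(R,a)$,
\[
\|\cN(U)\|_{L^4(0,\tau;Y^0)}\le L,\qquad\|\cN(U)-\cN(U')\|_{L^4(0,\tau;Y^0)}\le L\|U-U'\|_{X_\tau}.
\]
\end{lem}

\begin{proof}
Each of the following is a bounded Lipschitz function of $U\in B_\tau(R,a)$, with values in the space shown and with constants depending only on $R$ and $a$:
\[
c_i,\ u\in L^\infty_tH^1\cap L^4_tH^{\frac32},\qquad\na\phi,\ \na T,\ \frac1T\in L^\infty_tH^{\frac32},\qquad c_i\log c_i\in L^4_tH^1.
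\]
For $1/T$, use \eqref{inv}, \eqref{prod} and the identity $\frac1T-\frac1{T'}=(T'-T)\frac1T\frac1{T'}$. For $c_i\log c_i$, use \eqref{log}, taking $h=1$ to get boundedness. The other cases are linear.

Products of bounded Lipschitz maps are bounded and Lipschitz. By \eqref{prod}, therefore, $F_i$, $u\otimes u$ and $\na\phi\otimes\na\phi$ are bounded and Lipschitz with values in $L^4_tH^1$, and so is $u\cdot\na T$ with values in $L^4_tH^{3/2}$. The buoyancy term is linear.
\end{proof}

\subsection{Existence of solutions}
For $U\in B_\tau(R,a)$, let $\Phi(U)$ solve the linear problem
\[
(\pa_t-\mathcal L)\Phi(U)=\cN(U),\qquad\Phi(U)(0)=U_0.
\]
We apply Lemma~\ref{lem:heat} to each component, using Lemma~\ref{lem:lip} and $\|f\|_{L^2(0,\tau)}\le\tau^{1/4}\|f\|_{L^4(0,\tau)}$. With a constant $C_0$ that depends only on the parameters, we obtain
\begin{align}
\|\Phi(U)\|_{X_\tau}&\le C_0\|U_0\|_{Y^1}+C_0L\tau^{\frac14},\nonumber\\
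\|\Phi(U)-\Phi(U')\|_{X_\tau}&\le C_0L\tau^{\frac14}\|U-U'\|_{X_\tau}.\label{contr}
\end{align}
Moreover, the concentrations and the temperature of $\Phi(U)$ are at least $\min\{a_0,T^*\}-C_0L\tau^{1/4}$.

Take $R\ge C_0\|U_0\|_{Y^1}+1$ and $a=\frac12\min\{a_0,T^*,1\}$. Then choose $\tau=\cT_0\le1$ with $C_0L\tau^{1/4}\le a$. The set $B_\tau(R,a)$ is nonempty, since it contains the heat flow of $U_0$. The map $\Phi$ sends it into itself and is a contraction. Its fixed point solves \eqref{abstract}.

\subsection{Uniqueness}
Let $U$ and $U'$ be solutions on $[0,\cT]$ with the same data. By \eqref{Tbasic} and Corollary~\ref{cor:pos}, there are $R$ and $a$ such that, after a translation in time, both belong to $B_\tau(R,a)$ on every subinterval of length $\tau\le1$. Lemmas~\ref{lem:lip} and~\ref{lem:heat} then show that
\begin{equation}\label{timereg}
U,U'\in C([0,\cT];Y^1),\qquad\pa_tU,\pa_tU'\in L^2(0,\cT;Y^0).
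\end{equation}
Fix $\tau$ with $C_0L\tau^{1/4}\le\frac12$. If $U$ and $U'$ agree at the start of a subinterval of length at most $\tau$, then \eqref{contr} shows that they agree on all of it. Hence $U=U'$ on $[0,\cT]$. The remaining assertions of Theorem~\ref{thm:local} were proved in Section~\ref{sec:pos}. \qed

\section{Extension of the local solution}\label{sec:global}

We now prove Theorem~\ref{thm:global}. Let $[0,\cT_{\max})$ be the maximal interval of existence. On its compact subintervals we have \eqref{reg}, \eqref{timereg} and a positive lower bound for $c_i$, and these justify all the computations below. In Steps 1--4, constants depend only on the parameters, $M$ and $T^*$. Set
\[
\tilde c_i=c_i-\overline{c_i},\qquad y=\sum_{i=1}^N\|\tilde c_i\|_{L^2}^2,\qquad\cI=\sum_{i=1}^N\int\frac{|\na c_i|^2}{c_i},\qquad W(t)=\int_0^t\|\na T\|_{L^6}^6\,ds.
\]
By \eqref{sob} and the Cauchy--Schwarz inequality, $\|\tilde c_i\|_{L^2}^2\le C\|\na c_i\|_{L^1}^2\le CM\cI$. Also $\rho=e\sum_iz_i\tilde c_i$ and $\|\rho\|_{L^1}\le C$, while \eqref{ell} and H\"older's inequality give $\|\na\phi\|_{L^4}^4\le C\|\rho\|_{L^1}^2\|\rho\|_{L^2}^2$. Therefore
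\begin{equation}\label{fisher}
\|\rho\|_{L^2}^2+\|\na\phi\|_{L^4}^4\le Cy,\qquad y\le C\cI.
\end{equation}

\medskip
{\bf Step 1. The weighted entropy.}
Test \eqref{eq:c} with $D_i^{-1}\log c_i$ and sum over $i$. The transport terms vanish. The electric terms add up to $-k_B^{-1}\int T^{-1}\na\rho\cdot\na\phi$, which we integrate by parts using \eqref{eq:phi}. The result is
\begin{equation}\label{entropy}
\frac{d\cE}{dt}+\cI+\frac1{\varepsilon k_B}\int\frac{\rho^2}T=-\frac1{k_B}\int\frac{\rho\,\na\phi\cdot\na T}{T^2}-\sum_{i=1}^N\int\frac{\log c_i\,\na c_i\cdot\na T}T.
\end{equation}
By \eqref{fisher}, the first term on the right is at most
\[
C\|\rho\|_{L^2}\|\na\phi\|_{L^4}\|\na T\|_{L^4}\le C\cI^{\frac34}\|\na T\|_{L^4}.
\]
Since $c_i(\log c_i)^2\le C(1+|\tilde c_i|^{4/3})$, the second is at most
\[
C\cI^{\frac12}\Big(\sum_{i=1}^N\int\big(1+|\tilde c_i|^{\frac43}\big)|\na T|^2\Big)^{\frac12}\le C\cI^{\frac12}\big(\|\na T\|_{L^2}+y^{\frac13}\|\na T\|_{L^6}\big)\le C\cI^{\frac12}\|\na T\|_{L^2}+C\cI^{\frac56}\|\na T\|_{L^6}.
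\]
Young's inequality and $|\na T|^4\le|\na T|^2+|\na T|^6$ give
\[
\frac{d\cE}{dt}+\frac12\cI\le C\big(\|\na T\|_{L^2}^2+\|\na T\|_{L^6}^6\big).
\]
Integrating in time, and using $\cE\ge0$ and \eqref{Tbasic}, we obtain
\begin{equation}\label{one}
\int_0^t\cI\,ds\le C\big(\cE_0+\delta^2+W(t)\big).
\end{equation}

\medskip
{\bf Step 2. The kinetic energy.}
Test \eqref{eq:u} with $u$. By \eqref{maxwell} and the Poincar\'e inequality,
\[
\frac12\frac d{dt}\|u\|_{L^2}^2+\nu\|\na u\|_{L^2}^2\le C\big(\|\na\phi\|_{L^4}^2+\|\na T\|_{L^2}\big)\|\na u\|_{L^2}.
\]
Now Young's inequality, \eqref{fisher}, \eqref{Tbasic} and \eqref{one} yield
\begin{equation}\label{two}
\int_0^t\|\na u\|_{L^2}^2\,ds\le C\big(\cE_0+\|u_0\|_{L^2}^2+\delta^2+W(t)\big).
\end{equation}

\medskip
{\bf Step 3. The temperature gradient in $L^4$.}
Let $G=\na T$, $\Theta=|G|^2G\otimes G$ and $\cD=\int|G|^2|\na G|^2$. Take the gradient of \eqref{eq:T} and test with $|G|^2G$. Since $\na u$ has zero mean, \eqref{sob} gives
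\[
\frac14\frac d{dt}\|G\|_{L^4}^4+\kappa\cD\le-\int\na u:(\Theta-\overline\Theta)\le C\|\na u\|_{L^2}\int|G|^3|\na G|\le C\|\na u\|_{L^2}\|G\|_{L^4}^2\cD^{\frac12}.
\]
By the inequalities of Young and Gr\"onwall,
\begin{equation}\label{three}
\|\na T(t)\|_{L^4}^4+2\kappa\int_0^t\cD\,ds\le\|\na T_0\|_{L^4}^4\exp\Big(C\int_0^t\|\na u\|_{L^2}^2\,ds\Big).
\end{equation}
The small factor comes from one integration by parts and \eqref{Tbasic}:
\[
\|G\|_{L^6}^6=-\int(T-T_r)\,\na\cdot(|G|^4G)\le C\delta\int|G|^4|\na G|\le C\delta\|G\|_{L^6}^3\cD^{\frac12}.
\]
Thus
\begin{equation}\label{L6}
\|\na T\|_{L^6}^6\le C\delta^2\cD.
\end{equation}

\medskip
{\bf Step 4. The continuity argument.}
Combining \eqref{L6}, \eqref{three} and \eqref{two}, we find a constant $C_*$ such that
\[
W(t)\le C_*\delta^2\|\na T_0\|_{L^4}^4\exp\Big(C_*\big(\cE_0+\|u_0\|_{L^2}^2+\delta^2+W(t)\big)\Big).
\]
Assume \eqref{small} with this $C_*$. Whenever $W(t)\le1$, the right side is at most $C_*\exp(-C_*)<\frac12$. As $W$ is continuous and $W(0)=0$, we conclude that $W<\frac12$ on $[0,\cT_{\max})$.

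From now on, constants may also depend on the norms of the data in \eqref{data}, but not on $a_0$, $t$ or $\cT_{\max}$. By \eqref{Tbasic}, \eqref{one}, \eqref{two} and \eqref{three},
\begin{equation}\label{low}
\|\na T(t)\|_{L^4}+\int_0^t\big(\cI+\|\na T\|_{L^2}^2\big)\,ds\le C.
\end{equation}

\medskip
{\bf Step 5. Uniform bounds for the concentrations in $L^2$.}
Test \eqref{eq:c} with $\tilde c_i$. We use $c_i\le M+|\tilde c_i|$ and $|c_i\log c_i|\le C(1+|\tilde c_i|^{5/4})$, and then \eqref{GN}, \eqref{fisher} and \eqref{low}:
\begin{align*}
\frac d{dt}\|\tilde c_i\|_{L^2}^2+D_i\|\na c_i\|_{L^2}^2
&\le C\|c_i\na\phi\|_{L^2}^2+C\|c_i\log c_i\,\na T\|_{L^2}^2\\
&\le C\Big(\|\na\phi\|_{L^2}^2+\|\tilde c_i\|_{L^4}^2\|\na\phi\|_{L^4}^2+\|\na T\|_{L^2}^2+\|\tilde c_i\|_{L^5}^{\frac52}\|\na T\|_{L^4}^2\Big)\\
&\le C\Big(y+y\|\na c_i\|_{L^2}+\|\na T\|_{L^2}^2+y^{\frac12}\|\na c_i\|_{L^2}^{\frac32}\Big).
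\end{align*}
Apply Young's inequality, sum over $i$, and use $y\le C\cI$. This gives
\[
\frac{dy}{dt}+\frac12\sum_{i=1}^ND_i\|\na c_i\|_{L^2}^2\le C\big(y+y^2+\|\na T\|_{L^2}^2\big)\le C\big(\cI+\|\na T\|_{L^2}^2\big)(1+y).
\]
By \eqref{low} and Gr\"onwall's inequality,
\begin{equation}\label{cL2}
y(t)+\sum_{i=1}^N\int_0^t\|\na c_i\|_{L^2}^2\,ds\le C.
\end{equation}
In particular, $\na\phi$ is bounded in $H^1$.

\medskip
{\bf Step 6. Uniform bounds for the velocity in $H^1$ and the temperature in $H^{\frac52}$.}
Test \eqref{eq:u} with $-\Delta u$. On $\TT^2$ we have $\int(u\cdot\na u)\cdot\Delta u=0$, so
\[
\frac d{dt}\|\na u\|_{L^2}^2+\nu\|\Delta u\|_{L^2}^2\le C\|\rho\|_{L^4}^2\|\na\phi\|_{L^4}^2+C\|T-T_r\|_{L^2}^2\le C\sum_{i=1}^N\|\na c_i\|_{L^2}^2+C\|\na T\|_{L^2}^2.
\]
By \eqref{low} and \eqref{cL2}, $\|u(t)\|_{H^1}^2+\int_0^t\|\Delta u\|_{L^2}^2\,ds\le C$. Next, with $\Lambda=(-\Delta)^{1/2}$, equation \eqref{eq:T} and \eqref{prod} give
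\[
\frac d{dt}\|\Lambda^{\frac52}T\|_{L^2}^2+\kappa\|\Lambda^{\frac72}T\|_{L^2}^2\le C\|u\cdot\na T\|_{H^{\frac32}}^2\le C\|\Delta u\|_{L^2}^2\|\Lambda^{\frac52}T\|_{L^2}^2.
\]
By Gr\"onwall's inequality, $\|T(t)-T_r\|_{H^{5/2}}^2+\int_0^t\|\Lambda^{7/2}T\|_{L^2}^2\,ds\le C$.

\medskip
{\bf Step 7. Uniform bounds for the concentrations in $H^1$, and extension.}
We now know that $u$ and $\na\phi$ are bounded in $H^1$. Also $\na T$ and $1/T$ are bounded in $H^{3/2}$, the latter by \eqref{inv}. Applying \eqref{prod} to \eqref{flux} gives
\[
\|F_i\|_{H^1}\le C\big(\|c_i\|_{H^{\frac32}}+\|c_i\log c_i\|_{H^1}\big).
\]
For $s>0$ we have $(s\log s)^2\le C(1+s^3)$ and $(1+\log s)^2\le C(s^{-1}+s)$. Hence, by \eqref{cL2},
\[
\|c_i\log c_i\|_{H^1}^2\le C\Big(1+\cI+\int c_i\big(c_i^2+|\na c_i|^2\big)\Big)\le C\big(1+\cI+\|c_i\|_{W^{1,4}}^2\big)\le C\big(1+\cI+\|c_i\|_{H^{\frac32}}^2\big).
\]
Interpolation and \eqref{cL2} also give $\|c_i\|_{H^{3/2}}^2\le C(1+\|\Delta c_i\|_{L^2}^{3/2})$. Testing $\pa_tc_i-D_i\Delta c_i=\na\cdot F_i$ with $-\Delta c_i$ and using Young's inequality, we arrive at
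\begin{equation}\label{cH1}
\frac d{dt}\|\na c_i\|_{L^2}^2+\frac{D_i}2\|\Delta c_i\|_{L^2}^2\le C(1+\cI).
\end{equation}
Since $\|\Delta c_i\|_{L^2}\ge\|\na c_i\|_{L^2}$, it follows from \eqref{low} that
\[
\|\na c_i(t)\|_{L^2}^2\le\|\na c_{i0}\|_{L^2}^2+C\int_0^t\exp\Big(-\frac{D_i}2(t-s)\Big)\big(1+\cI(s)\big)\,ds\le C.
\]
This proves \eqref{bound} on $[0,\cT_{\max})$. Integrating \eqref{cH1} also gives $\int_0^t\|\Delta c_i\|_{L^2}^2\,ds\le C(1+t)$.

Suppose that $\cT_{\max}<\infty$. Then the norms in \eqref{reg} stay bounded as $\cT\uparrow\cT_{\max}$, so Corollary~\ref{cor:pos} gives one constant $a>0$ with $c_i\ge a$ on $[0,\cT_{\max})$. By Theorem~\ref{thm:local}, the solution can be continued from any $t<\cT_{\max}$ for a time that does not depend on $t$. This contradicts maximality, and Theorem~\ref{thm:global} is proved. \qed

\begin{rem}
In the proof of \eqref{bound}, strict positivity served only to justify the computations. The bound therefore also holds, on its interval of existence, for any smooth solution that satisfies \eqref{small} and has merely nonnegative concentrations. In that case the integrals in $\cI$ are taken over $\{c_i>0\}$, and \eqref{entropy} is obtained by testing with $D_i^{-1}\log(c_i+\eta)$ and letting $\eta\downarrow0$. Dominated convergence applies because $|\na c_i|^2\le2\|\na^2c_i\|_{L^\infty}c_i$.
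\end{rem}

\appendix
\section{An auxiliary lemma}\label{app}

\begin{lem}\label{lem:heat}
Let $d>0$, $s\ge1$, $0<\tau\le1$, $v_0\in H^s$ and $f\in L^2(0,\tau;H^{s-1})$. The problem $\pa_tv-d\Delta v=f$, $v(0)=v_0$, has a unique solution. It belongs to $C([0,\tau];H^s)$ and satisfies
\[
\|v\|_{L^\infty(0,\tau;H^s)}+\|v\|_{L^2(0,\tau;H^{s+1})}\le C_d\big(\|v_0\|_{H^s}+\|f\|_{L^2(0,\tau;H^{s-1})}\big).
\]
If also $v_0\ge b$ and $f\in L^4(0,\tau;L^2)$, then $v\ge b-C_d\,\tau^{\frac14}\|f\|_{L^4(0,\tau;L^2)}$.
\end{lem}

\begin{proof}
Each Fourier coefficient of $v$ solves a linear ordinary differential equation, which gives uniqueness. For finite Fourier sums, the first estimate is the $H^s$ energy inequality. Passing to the limit gives existence, continuity in time, and the estimate in general.

The periodic heat kernel $k_t$ is nonnegative, has integral one, and satisfies $\|k_t\|_{L^2}\le C_dt^{-1/2}$ for $t\le1$. By Duhamel's formula and H\"older's inequality,
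\[
v(t)\ge b-C_d\int_0^t(t-\sigma)^{-\frac12}\|f(\sigma)\|_{L^2}\,d\sigma\ge b-C_d\,\tau^{\frac14}\|f\|_{L^4(0,\tau;L^2)}.\qedhere
\]
\end{proof}

\end{document}
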